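\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Th}{\operatorname{Th}}

\title{Equivariant T-Duality from Bott Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dove and Schick proved that the T-duality transformation for circle bundles is an isomorphism in twisted equivariant K-theory, for every compact Lie group.
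We give a short proof that treats all groups and base spaces at once.
The transformation is a boundary map in the exact sequence of a bundle of three-spheres, so it suffices to show that the twisted K-theory of this bundle vanishes.
If the bundle has a section, this is Bott periodicity, and the diagonal map reduces the general case to that one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A T-duality between two principal circle bundles $E$ and $\hat E$ over a space $X$, carrying twists $P$ and $\hat P$, is an isomorphism $u$ between the pullbacks of the twists to $F=E\times_X\hat E$ that looks like the Poincar\'e line bundle on each fiber.
If a group $G$ acts on all these data, then the projections $p\colon F\to E$ and $\hat p\colon F\to\hat E$ give the T-duality transformation
\[
T\colon K_G^*(E,P)\xrightarrow{\,p^*\,}K_G^*(F,p^*P)\xrightarrow{\,u_*\,}K_G^*(F,\hat p^*\hat P)\xrightarrow{\,\hat p_!\,}K_G^{*-1}(\hat E,\hat P).
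\]
Our purpose is to give a simple proof of the main theorem of Dove and Schick \cite{DS}.

\begin{theorem*}[Theorem \ref{thm:main}]
For every compact Lie group $G$ and every $G$-equivariant T-duality triple of circle bundles over a finite $G$-CW-complex, $T$ is an isomorphism.
\end{theorem*}

The proof takes place on the fiberwise join $S$ of $E$ and $\hat E$.
This is a bundle of three-spheres, on which $P$ and $\hat P$ glue to a twist $\tau$.
There are three steps.
\begin{enumerate}
\item The map $T$ is the boundary map of the pair $(S,E)$. So it is an isomorphism exactly when $K_G^*(S,\tau)=0$ (Section \ref{sec:T}).
\item If $S$ has an invariant section, we can cut it into two hemispheres. The Mayer--Vietoris sequence and Bott periodicity then give $K_G^*(S,\tau)=0$ (Section \ref{sec:section}).
\item In general $S$ is a retract of $S\times_XS$, which is a sphere bundle over $S$ with a section (Section \ref{sec:general}).
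\end{enumerate}
No subgroup of $G$ and no cell of $X$ appears in the argument.
Apart from formal properties, it uses only the Thom isomorphism, which is already needed to define $T$, and the classification of twists and line bundles by cohomology.
For completeness we also deduce the two supplements in \cite{DS}, which identify the inverse of $T$ and characterise $T$ axiomatically.

\section{Background on Topological T-Duality}

The non-equivariant isomorphism goes back to Bouwknegt, Evslin, and Mathai \cite{BEM} and, in the language of crossed products, to Raeburn and Rosenberg \cite{RR}.
Bunke and Schick \cite{BS} proved it by a calculation over a point followed by induction over cells.
The formulation by triples is that of Bunke, Rumpf, and Schick \cite{BRS}.
For a finite group acting on torus bundles over a point, Schneider \cite{Sch} obtained an isomorphism of the equivariant K-groups from Connes' Thom isomorphism.

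The proof of Dove and Schick \cite{DS}, the only earlier one that we know for all compact Lie groups, also reduces to a point.
They compute the groups and restriction maps for finite cyclic groups, and obtain a rational statement for finite groups from a decomposition theorem.
They then reach compact Lie groups through torsion-freeness and finiteness results and the restriction theorems of McClure \cite{McC} and Uuye \cite{Uu}.
All of this serves to show that pulling back along $F\to X$, which trivialises the triple, is injective in K-theory.
They credit this use of the pullback to Bei Liu's thesis.

Several of our ingredients come from this literature.
The bundle $S$ and its twist were introduced in \cite{BS} to define the T-duality relation, and the construction of $\tau$ from $u$ is in \cite{DSnew} and \cite[\S3]{DS}.
Step (2) is a family version of the familiar calculation of the twisted K-theory of $S^3$; see \cite{Ro} and \cite[\S1]{FHT}.
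Step (3) is a variant of Liu's pullback.
What we add is the description of $T$ as a boundary map, which we have not found elsewhere.
It allows us to pull back along $S\to X$ instead of $F\to X$, and the injectivity we then need is supplied by the diagonal.

\section{Equivariant T-Duality: The Setup}

Fix a compact Lie group $G$.
Maps and bundles are $G$-equivariant unless we say otherwise.
Our base spaces are compact $G$-ENRs, that is, compact equivariant retracts of open invariant subsets of finite-dimensional representations.
This class contains the finite $G$-CW-complexes, and it is closed under forming disc and sphere bundles of vector bundles.

As in \cite{DS}, a \emph{twist} $P$ is a stable $G$-equivariant principal $PU(\mathcal H)$-bundle.
Let $\A_P$ be the associated bundle of compact operators.
An automorphism $v$ of $P$ is locally given by conjugation with unitaries, which are unique up to scalars.
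They span an equivariant line bundle $\Lambda_v$, whose fiber at $y$ consists of the multipliers $m$ of $(\A_P)_y$ with $ma=v(a)m$ for all $a$.
We use two standard facts.

\begin{enumerate}
\item[(T1)] Over a compact $G$-ENR $Y$, line bundles are classified by the Borel cohomology group $H^2_G(Y;\Z)$ and twists by $H^3_G(Y;\Z)$ \cite[Proposition 6.3]{AS}.
In particular, homotopic maps pull a twist back to isomorphic twists.
\item[(T2)] Forget the group. If a twist is glued from two trivial twists by an automorphism $v$ on the overlap, then its class in $H^3$ is, up to sign, the Mayer--Vietoris boundary of $c_1(\Lambda_v)$; see \cite[\S3.1]{BS}.
\end{enumerate}

We apply (T2) only to $S^3$, cut along a surface $C$ into either two solid tori or two balls.
In both cases the boundary map $H^2(C;\Z)\to H^3(S^3;\Z)$ is an isomorphism.
So the glued twist generates $H^3(S^3;\Z)$ if and only if $\Lambda_v$ has degree $\pm1$ on $C$.

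\begin{definition}\label{def:triple}
Let $\pi\colon E\to X$ and $\hat\pi\colon\hat E\to X$ be principal $S^1$-bundles with twists $P$ and $\hat P$, and form the square
\[
\begin{tikzcd}[row sep=small]
& F=E\times_X\hat E \arrow[dl,"p"'] \arrow[dr,"\hat p"] & \\
E \arrow[dr,"\pi"'] && \hat E \arrow[dl,"\hat\pi"] \\
& X. &
\end{tikzcd}
\]
An isomorphism $u\colon p^*P\to\hat p^*\hat P$ makes these data a \emph{T-duality triple} if the following \emph{Poincar\'e condition} holds for all $x\in X$.
After trivialising $P|_{E_x}$ and $\hat P|_{\hat E_x}$ non-equivariantly, the Chern class of $\Lambda_u$ is the standard generator of $H^2(E_x\times\hat E_x;\Z)$.
\end{definition}

In \cite{DS} this condition is imposed on the Borel construction of the triple.
That has the same fibers, so the definitions agree.

\begin{definition}
A twist on a bundle of three-spheres is a \emph{Thom twist} if its non-equivariant class generates $H^3$ of every fiber.
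\end{definition}

\section{Twisted Equivariant K-Theory}

For a locally compact $G$-space $Y$ with twist $P$, put $K_G^*(Y,P)=K^G_*(\Gamma_0(\A_P))$, graded by $\Z/2$.
When a twist is pulled back along an evident projection, we often keep its name.
We need the following properties.

\begin{enumerate}
\item[(K1)] The groups are homotopy invariant and are modules over untwisted K-theory.
They are contravariant for proper maps, and covariant for open inclusions and for isomorphisms of twists.
A closed invariant subspace $Y'\subseteq Y$ gives a long exact sequence with boundary map
\[
\partial\colon K_G^*(Y',P)\to K_G^{*+1}(Y\setminus Y',P),
\]
natural for all of these maps.
A cover by two closed invariant subspaces gives a Mayer--Vietoris sequence.
These are general properties of the equivariant K-theory of C*-algebras \cite{Bl}.

\item[(K2)] An automorphism $v$ of $P$ acts as multiplication by $[\Lambda_v]$.
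Indeed, $m\otimes a\mapsto ma$ identifies the bimodule $\Gamma_0(\Lambda_v\otimes\A_P)$ with $\Gamma_0(\A_P)$, on which the left action is through $v$.

\item[(K3)] Let $\rho\colon M\to B$ be a complex line bundle over a compact base with twist $Q$.
Let $\lambda_M\in K^0_G(M)$ be the Thom class, given by the tautological map $\C\to\rho^*M$.
Then
\[
\Th\colon K_G^*(B,Q)\to K_G^*(M,Q),\qquad b\mapsto\lambda_M\cdot\rho^*b,
\]
is an isomorphism.
This is equivariant Bott periodicity with coefficients; see \cite[\S5]{Ka} or \cite[Theorem 8.1]{Mo}.
\end{enumerate}

We recall the push-forward along $\hat p\colon F\to\hat E$, as constructed in \cite[\S6]{DS}.
Let $N\to\hat E$ be the associated line bundle.
The complement of its zero section is $F\times\R$; write $j\colon F\times\R\to N$ for the inclusion and $\sigma$ for the suspension isomorphism.
Then $\hat p_!$ is the composition
\begin{equation}\label{eq:push}
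K_G^*(F,\hat P)\xrightarrow{\,\sigma\,}K_G^{*+1}(F\times\R,\hat P)\xrightarrow{\,j_*\,}K_G^{*+1}(N,\hat P)\xrightarrow{\Th^{-1}}K_G^{*-1}(\hat E,\hat P).
\end{equation}

\section{The T-Duality Transformation}\label{sec:T}

Fix a T-duality triple and put $T=\hat p_!\circ u_*\circ p^*$.
Regard $E$ and $\hat E$ as the unit circle bundles of Hermitian line bundles $L$ and $\hat L$.
They are then disjoint closed subspaces of the sphere bundle
\[
S=S(L\oplus\hat L).
\]
The map
\[
h\colon F\times[0,\tfrac\pi2]\to S,\qquad h(e,\hat e,t)=(e\cos t,\hat e\sin t),
\]
equals $p$ at $t=0$ and $\hat p$ at $t=\frac\pi2$.
It identifies $F\times(0,\frac\pi2)$ with $S\setminus(E\cup\hat E)$.

Pull $P$ back to $S\setminus\hat E$ along $(w,\hat w)\mapsto w/|w|$, and pull $\hat P$ back to $S\setminus E$ along $(w,\hat w)\mapsto\hat w/|\hat w|$.
On the overlap $F\times(0,\frac\pi2)$, glue these by $u$ to obtain a twist $\tau$ on $S$.
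In each fiber the two open sets are solid tori, so (T2) and the Poincar\'e condition show that \emph{$\tau$ is a Thom twist}.

\begin{proposition}\label{prop:boundary}
There is a long exact sequence
\[
\dotsb\to K_G^n(S,\tau)\to K_G^n(E,P)\xrightarrow{\,T\,}K_G^{n-1}(\hat E,\hat P)\to K_G^{n+1}(S,\tau)\to\dotsb.
\]
\end{proposition}

\begin{proof}
The map $(w,\hat w)\mapsto(w/|\hat w|,\hat w/|\hat w|)$ identifies $S\setminus E$ with $N=\hat\pi^*L$, and over this set $\tau$ is the pullback of $\hat P$.
The exact sequence of $(S,E)$ therefore has boundary map
\[
\partial\colon K_G^n(E,P)\to K_G^{n+1}(N,\hat P).
\]
By (K3) it is enough to show that $\partial=\pm\Th\circ\,T$.

Consider the maps of pairs
\[
\bigl(F\times[0,\tfrac\pi2),\,F\times\{0\}\bigr)\xrightarrow{\,h\,}(S\setminus\hat E,\,E)\hookrightarrow(S,E).
\]
The first is proper and the second is an open inclusion.
On the closed subspaces they restrict to $p$ and the identity.
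On the complements they restrict to a homeomorphism and to $j$.
The twist on the first pair is the pullback of $p^*P$, so its boundary map is $\pm\sigma$, the sign depending on the orientation of the interval.

By naturality, $\partial$ is thus obtained by applying $\pm\sigma\circ p^*$, passing from the description of $\tau$ by $P$ to its description by $\hat P$, and applying $j_*$.
The middle step is $u_*$, which commutes with $\sigma$ because $u$ does not depend on $t$.
Hence
\[
\partial=\pm\, j_*\circ\sigma\circ u_*\circ p^*=\pm\Th\circ\,T
\]
by \eqref{eq:push}.
\end{proof}

\section{Sphere Bundles with a Section}\label{sec:section}

In this section $M$ is a Hermitian line bundle over a compact $G$-ENR $B$.
Let $q\colon\Sigma\to B$ be its fiberwise one-point compactification, and $s\colon B\to\Sigma$ the section at infinity.
We first put Bott periodicity into a convenient form.

\begin{lemma}\label{lem:bott}
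Let $Q$ be a twist on $B$, and let $\Lambda$ be a line bundle on $\Sigma$ of degree $\pm1$ on each fiber.
Then
\[
K_G^*(B,Q)\oplus K_G^*(B,Q)\to K_G^*(\Sigma,Q),\qquad(a,b)\mapsto q^*a-[\Lambda]\,q^*b,
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Define a line bundle $H$ on $\Sigma$ by gluing $q^*M$ over $M$ to the trivial bundle over the complement of the zero section, using the tautological section.
It has degree one on each fiber, and $\lambda_M$ extends by zero to $1-[H]\in K_G^0(\Sigma)$.
The exact sequence of $(\Sigma,s(B))$ is split by $q^*$, so (K3) shows that
\[
(a,b)\mapsto q^*a+(1-[H])\,q^*b
\]
is an isomorphism.
Replacing $a$ by $a-b$ proves the lemma for $\Lambda=H$.
Multiplying by $-[H^{-1}]$ and exchanging $a$ and $b$ proves it for $\Lambda=H^{-1}$.

For general $\Lambda$, the degree is an invariant locally constant function on $B$, so we may assume that it is constant.
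The Leray--Hirsch theorem gives
\[
H^2_G(\Sigma;\Z)=q^*H^2_G(B;\Z)\oplus H^0_G(B;\Z)\cdot c_1(H).
\]
By (T1), $\Lambda\cong H^{\pm1}\otimes q^*\Lambda_0$ for a line bundle $\Lambda_0$ on $B$.
The invertible factor $[\Lambda_0]$ can be absorbed into $b$.
\end{proof}

\begin{proposition}\label{prop:section}
Let $Z=S(\C\oplus M)$, where $G$ acts trivially on $\C$.
Then $K_G^*(Z,\tau)=0$ for every Thom twist $\tau$ on $Z$.
\end{proposition}

\begin{proof}
Cut $Z$ into the hemispheres $D_\pm=\{(z,m):\pm\operatorname{Re}z\ge0\}$.
Each is a copy of the disc bundle of $i\R\oplus M$.
Their intersection is $S(i\R\oplus M)$, which stereographic projection identifies with $\Sigma$.

Both hemispheres contract fiberwise onto $s(B)\subset\Sigma$.
Put $Q=s^*\tau$.
By (T1) we can identify $\tau|_{D_+}$ and $\tau|_{D_-}$ with the pullback of $Q$, and then $K_G^*(D_\pm,\tau)\cong K_G^*(B,Q)$.
Over $\Sigma$ the two identifications differ by an automorphism $v$ of $q^*Q$.
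By (K2), the Mayer--Vietoris sequence takes the form
\[
\dotsb\to K_G^*(Z,\tau)\to K_G^*(B,Q)^{\oplus2}\xrightarrow{\;q^*a-[\Lambda_v]q^*b\;}K_G^*(\Sigma,Q)\to\dotsb.
\]
Since $\tau$ is a Thom twist, (T2) shows that $\Lambda_v$ has degree $\pm1$ on each fiber.
So the labelled map is an isomorphism in both degrees by Lemma \ref{lem:bott}, and $K_G^*(Z,\tau)=0$.
\end{proof}

\section{The General Case}\label{sec:general}

\begin{proposition}\label{prop:vanishing}
Let $V$ be a Hermitian vector bundle of rank two over a compact $G$-ENR $X$, and let $\tau$ be a Thom twist on $S=S(V)$.
Then $K_G^*(S,\tau)=0$.
\end{proposition}

\begin{proof}
View $S\times_XS$ as a bundle over $S$ by the first projection.
It is the sphere bundle of the pullback of $V$ to $S$.
This pullback has a tautological invariant unit section, so it splits as $\C\oplus M$.
The second projection maps each fiber homeomorphically onto a fiber of $S\to X$, so $\pr_2^*\tau$ is a Thom twist.
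By Proposition \ref{prop:section}, the middle group in
\[
K_G^*(S,\tau)\xrightarrow{\,\pr_2^*\,}K_G^*(S\times_XS,\pr_2^*\tau)\xrightarrow{\,\Delta^*\,}K_G^*(S,\tau)
\]
is zero.
Here $\Delta$ is the diagonal, so the composition is the identity.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group and $X$ a compact $G$-ENR, for instance a finite $G$-CW-complex.
For every T-duality triple over $X$, the transformation
\[
T\colon K_G^*(E,P)\to K_G^{*-1}(\hat E,\hat P)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:vanishing}, the groups $K_G^*(S,\tau)$ in the exact sequence of Proposition \ref{prop:boundary} vanish.
\end{proof}

Applied to the closed subgroups of $G$ acting on a point, the theorem says that twisted equivariant K-theory is $G$-T-admissible in the sense of \cite[\S5]{DS}.

We turn to the two supplements, whose deduction from the theorem follows \cite[\S9]{DS}.
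Write $\hat T$ for the transformation of the dual triple $((\hat E,\hat P),(E,P),u^{-1})$.
As is customary, we now identify automorphisms of a twist that have isomorphic line bundles.
Call a triple over $Y$ \emph{trivial} if $E=\hat E=Y\times S^1$, both twists are pulled back from one twist $Q$ on $Y$, and $\Lambda_u$ is pulled back from the Poincar\'e bundle on $S^1\times S^1$.

Let $\theta$ and $\hat\theta$ be the generators of $K^1$ of the two circles, with push-forward $1$.
We fix signs so that the Poincar\'e bundle has class $1+\theta\hat\theta$ and $\hat p_!(\theta\cdot\hat p^*c)=c$.
(The opposite choice of Poincar\'e bundle would replace $\hat T=T^{-1}$ below by $\hat T=-T^{-1}$.)
For a trivial triple, every class on $E$ is uniquely $a+\theta b$ with $a,b\in K_G^*(Y,Q)$, and (K2) gives
\begin{equation}\label{eq:trivial}
T(a+\theta b)=\hat p_!\bigl((1+\theta\hat\theta)(a+\theta b)\bigr)=b+\hat\theta a.
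\end{equation}

\begin{corollary}
The inverse of $T$ is $\hat T$.
Moreover, $T$ is the only transformation that is natural for pullbacks and isomorphisms of triples and is given by \eqref{eq:trivial} on trivial triples.
\end{corollary}

\begin{proof}
The inverse of the Poincar\'e bundle has class $1+\hat\theta\theta$.
So for a trivial triple, $\hat T$ is given by \eqref{eq:trivial} with $\theta$ and $\hat\theta$ exchanged, and $T\hat T=\id$.
Both $T$ and $\hat T$ are natural.
It therefore suffices to show that pullback along $f\colon F\to X$ makes a triple trivial and is injective on $K_G^*(\hat E,\hat P)$.

Over $F$ both circle bundles have invariant sections, so they become $F\times S^1$.
Write $u_{z,w}\colon P_z\to\hat P_w$ for $z,w\in S^1$, and put $Q=\hat P_1$.
The maps $u_{z,1}$ and $u_{1,1}u_{1,w}^{-1}$ identify $P$ and $\hat P$ with the pullback of $Q$, and turn $u$ into the identity over $F\times(S^1\vee S^1)$.
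By the K\"unneth formula and the Poincar\'e condition, $c_1(\Lambda_u)$ is then pulled back from the standard generator of $H^2(S^1\times S^1;\Z)$.
So the triple is trivial by (T1).

For injectivity, write $f=\hat\pi\circ\hat p$.
Pullback along $\hat\pi$ is split injective on $K_G^*(\hat E,\hat P)$, because $\hat E\times_X\hat E\to\hat E$ has the diagonal section.
The further pullback along $\hat p$ is the first of the three maps that make up $\hat T$ for the triple pulled back to $\hat E$.
It is injective by Theorem \ref{thm:main}.
\end{proof}

\section{Examples}

\begin{example}
Proposition \ref{prop:boundary} does not use the Poincar\'e condition.
Let $G$ be trivial, let $X$ be a point, and suppose that $\Lambda_u$ has class $1+k\theta\hat\theta$ with $k\neq0$.
Then $T(1)=k\hat\theta$ and $T(\theta)=1$.
The exact sequence returns the known groups $K^0(S^3,\tau)=0$ and $K^1(S^3,\tau)=\Z/k$.
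\end{example}

\begin{example}
Let $G=\Z/n$ and let $X$ be a point.
The circles of a T-duality triple are then rotated with weights $k$ and $\ell$, where $k\ell\equiv0\pmod n$.
This is the case computed in \cite[\S7]{DS}.
If one weight is zero, then $S=S(\C_k\oplus\C_\ell)$ has a fixed point and Proposition \ref{prop:section} applies directly.
Otherwise, for instance when $n=4$ and $k=\ell=2$, there is no fixed point, and it is the passage to $S\times S\to S$ that provides a section.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} M. Atiyah and G. Segal, \emph{Twisted K-theory}, Ukr. Mat. Visn. \textbf{1} (2004), 287--330.

\bibitem{Bl} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BEM} P. Bouwknegt, J. Evslin, and V. Mathai, \emph{T-duality: topology change from H-flux}, Comm. Math. Phys. \textbf{249} (2004), 383--415.

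\bibitem{BRS} U. Bunke, P. Rumpf, and T. Schick, \emph{The topology of T-duality for $T^n$-bundles}, Rev. Math. Phys. \textbf{18} (2006), 1103--1154.

\bibitem{BS} U. Bunke and T. Schick, \emph{On the topology of T-duality}, Rev. Math. Phys. \textbf{17} (2005), 77--112.

\bibitem{DSnew} T. Dove and T. Schick, \emph{A new approach to topological T-duality for principal torus bundles}, arXiv:2104.05984.

\bibitem{DS} T. Dove and T. Schick, \emph{Equivariant topological T-duality}, arXiv:2310.06064.

\bibitem{FHT} D. Freed, M. Hopkins, and C. Teleman, \emph{Loop groups and twisted K-theory I}, J. Topol. \textbf{4} (2011), 737--798.

\bibitem{Ka} G. Kasparov, \emph{The operator K-functor and extensions of C*-algebras}, Math. USSR-Izv. \textbf{16} (1981), 513--572.

\bibitem{McC} J. McClure, \emph{Restriction maps in equivariant K-theory}, Topology \textbf{25} (1986), 399--409.

\bibitem{Mo} E. M. Moutuou, \emph{Equivariant KK-theory for generalised actions and Thom isomorphism in groupoid twisted K-theory}, J. K-Theory \textbf{13} (2014), 83--113.

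\bibitem{RR} I. Raeburn and J. Rosenberg, \emph{Crossed products of continuous-trace C*-algebras by smooth actions}, Trans. Amer. Math. Soc. \textbf{305} (1988), 1--45.

\bibitem{Ro} J. Rosenberg, \emph{Continuous-trace algebras from the bundle theoretic point of view}, J. Austral. Math. Soc. Ser. A \textbf{47} (1989), 368--381.

\bibitem{Sch} A. Schneider, \emph{Equivariant T-duality of locally compact abelian groups}, arXiv:0906.3734.

\bibitem{Uu} O. Uuye, \emph{Restriction maps in equivariant KK-theory}, J. K-Theory \textbf{9} (2012), 45--55.

\end{thebibliography}

\end{document}
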